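\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}

\title{\large\bf 3D-4D Interlinkage Of B-S Amplitudes Without A Kernel Ansatz:\\
Exact For $Q\bar Q$ And $QQQ$, Impossible Beyond}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Three results are obtained on the link between a 4D Bethe-Salpeter (BS)
amplitude and its 3D wave function. i) For two or three fields of arbitrary
spin, the light-front (LF) wave function, with all its spin components,
determines the full 4D amplitude through an explicit Laplace transform over the
momentum fractions. The proof is non-perturbative. It uses only the spectral
condition, rotational covariance and microcausality, and needs no
transversality ansatz, no knowledge of the kernel, and no Nakanishi
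representation. ii) For three spinless constituents the link yields a closed
formula for the momentum-space amplitude, under an integrability condition, and
an exact 3D form of the ladder BS equation. iii) The range of validity is
optimal. Explicit local field theories show that no kernel-independent
reconstruction exists from LF data for four or more fields, even if finitely
many LF-time derivatives are supplied, nor from equal-time data for two or more
fields.
\end{abstract}

\section{Introduction: The Inverse Problem Of 3D Reduction}

The Bethe-Salpeter equation (BSE) [1a] describes a bound state by an amplitude
in which every constituent carries its own time. Since the work of Salpeter
[1b] it has been customary to remove the relative times, by restricting this
amplitude to an equal-time plane or to a null plane. The restriction is easy.
The hard question is whether the 4D amplitude, which is what enters loop
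integrals, can be recovered from the 3D wave function. Three kinds of answer
have been given.

\subsection{Markov-Yukawa Transversality And The $qqq$ Gap}

Mitra [2] assumes that the pair kernel does not depend on one component of the
relative momentum. This is the Markov-Yukawa Transversality Principle (MYTP),
in either its Covariant Instantaneity (CIA) or its covariant LF version. For
$q\bar q$ the 4D vertex function is then a known factor times the 3D wave
function. For $qqq$ the argument does not close, as [2] points out. It is
completed there by a further ansatz for the spectator quark, and the resulting
vertex function, eq.(6.3.10) of [2], contains the square root of a
$\delta$-function.

\subsection{Quasipotentials And Reverse Projection}

The quasipotential method of Sales, Frederico, Carlson and Sauer [3a] dispenses
with MYTP and rebuilds the 4D amplitude by a reverse projection operator. The
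review [3b] covers its present state, including dressed constituents and the
three-body equations; equal-time counterparts are found in [4]. The reverse
operator is constructed from the 4D kernel, in practice as a truncated series.
The dynamics must therefore be known, as well as the 3D wave function.

\subsection{Nakanishi And Virtuality Representations}

For two bodies, kernel-independent answers exist. Carbonell, Frederico and
Karmanov [5b] recover the weight function of the Nakanishi representation [5a]
from the LF wave function, by an inverse Stieltjes transform. The work closest
to ours is that of Radyushkin [6]. He shows, for each Feynman diagram, that the
bilocal amplitude is a Fourier integral over a fraction $0\le\alpha\le1$ of a
function of $\alpha$ and the interval, and concludes that its LF values
determine it. He also outlines a three-body extension. For spinless fields a
trilocal representation of this type, once granted, contains our eq.(4.4).
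For two fields there are also the classical causal representations [7], and we
claim no novelty in that case. Methods for the forward passage, from Euclidean
amplitudes to LF wave functions, are developed in [8].

\subsection{Scope Of The Article}

We establish the following.

A) An explicit two-way 3D-4D link for three fields of any spin, derived from
general principles, with no integral representation assumed.

B) Its momentum-space form for three spinless constituents, which replaces the
ansatz-dependent vertex function of [2].

C) A closed 3D equation that is an exact transcription of the three-body ladder
BSE.

D) Counterexamples showing that A) fails for four or more fields, and fails for
CIA in every case.

To our knowledge the non-perturbative three-field theorem A), and B) to D), are
new. The geometrical reason for the dividing line is that a space-like triangle
always lies in a null plane, while a space-like tetrahedron never does. The work
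consists in extending this observation to complex configurations, and in
controlling the growth of the amplitude there.

\subsection{Outline Of Contents}

Sect.2 lists the postulates and the standard facts that we use. Sect.3 continues
the null-plane amplitude to complex arguments. Sect.4 derives the link A), for
$q\bar q$ and $qqq$ together. Sects.5, 6 and 7 deal with B), C) and D)
respectively. Sect.8 collects the conclusions and the limitations.

\section{Field-Theoretic Preliminaries}

\subsection{Three Postulates}

We write $x=(t;{\bf x})$ and $x^2={\bf x}^2-t^2$, and denote the open forward
cone by $V_+$. The hadron has mass $M>0$ and is at rest, so that $P^2=-M^2$. For
local fields $\varphi_1,\dots,\varphi_N$ and a permutation $\pi$, put
\begin{equation}
W_\pi(x)=\epsilon_\pi\,\langle0|\varphi_{\pi(1)}(x_{\pi(1)})\cdots
\varphi_{\pi(N)}(x_{\pi(N)})|P\rangle ,
\end{equation}
where $\epsilon_\pi$ is the sign from reordering Fermi fields. All spin indices,
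of the fields and of the hadron, are collected in a fixed order into one
finite-dimensional vector. Let $\xi_k=x_{\pi(k)}-x_{\pi(k+1)}$, and let $\Omega$
be the open set of mutually space-like configurations. We assume:

\medskip\noindent
(H1) {\it Spectrum.} $W_\pi=e^{-iMt_{\pi(N)}}\int\prod_k d^4q_k\,
e^{i\sum q_k\cdot\xi_k}\varrho_\pi(q)$, where $\varrho_\pi$ is a tempered
distribution supported in $q_k\in\overline{V}_+$.

\noindent
(H2) {\it Rotations.} $W_\pi(Rx)=D(R)W_\pi(x)$ for a finite-dimensional unitary
representation $D$ of $SU(2)$. A rotation through $\vartheta$ about $\hat e$ is
represented by $\exp(-i\vartheta\,{\bf J}\cdot\hat e)$.

\noindent
(H3) {\it Microcausality.} All the $W_\pi$ coincide on $\Omega$. We call their
common value $W$.
\medskip

These properties hold for a stable particle in any theory obeying the Wightman
axioms [9]. Positivity of the Hilbert-space metric will not be used.

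\subsection{Analyticity In The Tubes}

Let $T_\pi$ be the tube $\{-\im\xi_k\in V_+,\ k=1,\dots,N-1\}$. Three standard
facts will be needed.

(F1) By the theorem on Laplace transforms of tempered distributions supported in
a cone ([10], Sect.12), $W_\pi$ is the boundary value of a function holomorphic
in $T_\pi$. For some integers $n,l\ge0$,
\begin{equation}
|W_\pi(x)|\le C\,(1+|\xi|)^n\,(1+\delta^{-l})\,\exp\big(M\max_i\im t_i\big),
\end{equation}
where $\delta$ is the least Euclidean distance of the $\im\xi_k$ from the light
cone.

(F2) An ordering and its reverse have opposite tubes, and by (H3) they have equal
boundary values on $\Omega$. By the edge-of-the-wedge theorem [9], $W$ is real
analytic on $\Omega$, and near each point of $\Omega$ its complex extension
agrees with $W_\pi$ in $T_\pi$, for every $\pi$.

(F3) Let $R(\vartheta)$ be the rotations about a fixed real axis, continued to
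complex $\vartheta$. If $R(\vartheta)x\in T_\pi$ throughout a strip parallel to
the real $\vartheta$-axis, then $D(R(\vartheta))^{-1}W_\pi(R(\vartheta)x)$ is
constant in that strip. Indeed, real rotations preserve $T_\pi$, and (H2) holds
there by the uniqueness of analytic continuation from boundary values. The
function is thus holomorphic and unchanged by real shifts of $\vartheta$. This is
the Hall-Wightman argument [9] for a one-parameter group.

\subsection{The 4D Amplitude And The Null-Plane Data}

At Euclidean points $X_i=(\tau_i,{\bf x}_i)$ the BS amplitude is
\begin{equation}
\Phi_E(X)=W_\pi(t_i=-i\tau_i;\,{\bf x}_i),\qquad
\tau_{\pi(1)}>\dots>\tau_{\pi(N)} .
\end{equation}
Now fix the null plane $t=e_3\cdot{\bf x}$. Its points are
$x_i=(u_i;\,b_i+u_ie_3)$, with transverse 2-vectors $b_i$, and
$(x_i-x_j)^2=|b_i-b_j|^2$. For distinct $b_i$ these configurations lie in
$\Omega$, so by (F2) the {\it null-plane data}
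\begin{equation}
L(u;b)=W\big(x_i=(u_i;\,b_i+u_ie_3)\big)
\end{equation}
form a real analytic function. No regularization is involved. A common shift
$u_i\to u_i+u_0$ multiplies $L$ by $e^{-iMu_0}$, and a common shift of the $b_i$
leaves it unchanged.

\section{Null-Plane Data At Complex Argument}

In this Section $N\ge2$ is arbitrary and $b_1,\dots,b_N$ are fixed and distinct.
We study the function of a transverse vector $A$ given by
\begin{equation}
f(A)=L(A\cdot b_1,\dots,A\cdot b_N;\,b).
\end{equation}
Take a right-handed frame $e_1,e_2,e_3$, and call $e_1$ {\it admissible} if the
components $b_i^1=e_1\cdot b_i$ are distinct. All but finitely many transverse
directions are admissible. We choose one, keep $A_2$ real, and continue in $A_1$.

\subsection{Rotating The Null Plane Into A Tube}

Put $\gamma=\sqrt{1+A_2^2}$ and $A_1=\gamma w$, and define
\begin{equation}
\hat e=(e_2+A_2e_3)/\gamma,\qquad \hat g=(e_3-A_2e_2)/\gamma,\qquad
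U=(\gamma;\,A_2\hat e).
\end{equation}
The frame $e_1,\hat e,\hat g$ is orthonormal and right-handed. The vector $U$ is
future-directed, has $U^2=-1$, and is orthogonal to $e_1$ and $\hat g$. The
configuration in (3.1) is
\begin{equation}
x_i(w)=b_i^1E_1+b_i^2E_2,\qquad E_1=wU+(0;\,e_1+w\hat g),\qquad
E_2=(A_2;\,\gamma\hat e).
\end{equation}
For complex $w=w_1+iw_2$ the vector $\im E_1$ is null, so $x(w)$ lies only on the
boundary of a tube. We move it inside by a rotation $R_s$ about $\hat e$ through
the imaginary angle $is$, much as complex boosts are used in [11]. This rotation
fixes $U$ and $E_2$, has $D(R_s)=e^{s{\bf J}\cdot\hat e}$, and gives
\begin{equation}
R_s(e_1+w\hat g)=(\cosh s+iw\sinh s)\,e_1+(w\cosh s-i\sinh s)\,\hat g .
\end{equation}
Hence $\im R_sx_i=b_i^1\,Y$, where
\begin{align}
Y&=w_2U+\big(0;\ w_1\sinh s\ e_1+(w_2\cosh s-\sinh s)\,\hat g\big),\nonumber\\
-Y^2&=\sinh s\cosh s\,\big[\,2w_2-(1+|w|^2)\tanh s\,\big].
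\end{align}
So $Y$ is time-like precisely when
\begin{equation}
\tanh s\ \text{ lies strictly between }\ 0\ \text{ and }\ 2w_2/(1+|w|^2).
\end{equation}
Its time component is $\gamma w_2$. Under (3.6), therefore, $R_sx(w)\in T_\pi$,
where $\pi$ is the order in which the numbers $w_2b_i^1$ increase. For $w_2\ne0$
we may now define
\begin{equation}
F(w)=e^{-s{\bf J}\cdot\hat e}\;W_\pi\big(R_sx(w)\big).
\end{equation}
By (F3), this does not depend on the choice of $s$ in the interval (3.6). Since
$s$ can be held fixed while $w$ varies a little, $F$ is holomorphic off the real
axis.

\subsection{Entire Continuation And Its Growth}

Choose $\tanh s=w_2/(1+|w|^2)$. As $w$ approaches a real value from either side,
$s\to0$, and $R_sx(w)$ tends from within a tube to a point of $\Omega$. By (F2),
$F(w)$ tends to $f(A)$. Thus $F$ is continuous across the real axis, and by
Morera's theorem it is an entire continuation of $f$ in $A_1$.

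For this choice $|\tanh s|\le\frac12$, so $R_s$ and $D(R_s)^{-1}$ are uniformly
bounded. Also $-Y^2\ge w_2^2/(1+|w|^2)$ by (3.5). With
$|A|^2=|A_1|^2+A_2^2$, the distance of $Y$ from the light cone is
\begin{equation}
\frac{-Y^2}{\sqrt2\,(|Y^0|+|{\bf Y}|)}\ \ge\
\frac{|w_2|}{2\sqrt2\,\gamma\,(1+|w|^2)}
=\frac{|\im A_1|}{2\sqrt2\,(1+|A|^2)} .
\end{equation}
Rotations do not alter the times, so $\im t_i=b_i^1\im A_1$. Then (2.2) gives,
with new constants $C$ and $n$,
\[
|f(A)|\le C(1+|A|)^n\,(1+|\im A_1|^{-l})\,\exp\big(M\max_i(b_i^1\im A_1)\big).
\]
The singular factor can be removed. For real $a$, apply the maximum principle to
$[1-(A_1-a)^2]^l f$ on the disc $|A_1-a|\le1$. On the rim,
$|1-(A_1-a)^2|=2|\im A_1|$, which cancels the singularity. On the vertical
diameter, $|1-(A_1-a)^2|\ge1$. We obtain, for all complex $A_1$ and real $A_2$,
\begin{equation}
|f(A)|\le C\,(1+|A|)^n\,\exp\big(M\max_i(b_i^1\im A_1)\big).
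\end{equation}
The constant depends on $b$ only through an upper bound on the $|b_i|$ and a
lower bound on the $|b_i^1-b_j^1|$. It is therefore locally uniform in $b$.

\subsection{Support In The Convex Hull}

By (3.9), $f$ is polynomially bounded for real $A$, so that
\begin{equation}
f(A)=\int d^2y\ \mu(y)\,e^{-iMA\cdot y}
\end{equation}
for a tempered distribution $\mu$. Smear $f$ in $A_2$ with any Schwartz function.
The result is entire in $A_1$ and still obeys (3.9). The Paley-Wiener-Schwartz
theorem ([12], Thm.7.3.1) then confines its Fourier transform to the interval
$[\min b_i^1,\max b_i^1]$. Since product test functions are total, $\mu$ vanishes
outside the strip $\min b_i^1\le y^1\le\max b_i^1$.

This holds for every admissible $e_1$. A point outside the convex hull of the
$b_i$ is separated from the hull by an open set of directions, and hence by an
admissible one. So $\mu$ {\it is supported in the convex hull of the} $b_i$. The
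right side of (3.10) is consequently entire, and it equals (3.7) at complex
$A_1$.

\section{3D-4D Interlinkage For $q\bar q$ And $qqq$: Any Spin}

\subsection{The 3D Wave Functions}

Let $[d\alpha]=\delta(1-\sum\alpha_i)\prod d\alpha_i$. For $N=2$, take $e_1$ along
$b_1-b_2$ and $A_2=0$. Every pair $u_1,u_2$ is then of the form
$u_i=u_0+A_1b_i^1$, and the one-dimensional Paley-Wiener-Schwartz theorem
applies directly to (3.9).

For $N=3$ with non-collinear $b_i$, every triple $u_i$ is of the form
$u_0+A\cdot b_i$. The substitution $y=\sum\alpha_ib_i$ maps the plane
$\sum\alpha_i=1$ bijectively onto the $y$-plane, and the simplex $\alpha_i\ge0$
onto the convex hull. In both cases we find
\begin{equation}
L(u;b)=\int[d\alpha]\ \psi(\alpha;b)\,e^{-iM\sum\alpha_iu_i},\qquad
\operatorname{supp}\psi\subset\{\alpha_i\ge0\}.
\end{equation}
Here $\psi$ is the usual LF projection of the BS amplitude, written in transverse
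position space, and the $\alpha_i$ are the LF momentum fractions. It is a
distribution in $\alpha$, so any end-point (zero-mode) terms are part of it. For
Dirac fields it comprises both the good and the bad components.

\subsection{Reconstruction Of The 4D Amplitude}

Call a Euclidean configuration {\it generic} if the $\tau_i$ are distinct, and the
${\bf x}_i$ are distinct ($N=2$) or non-collinear ($N=3$). Such configurations are
open and dense. On the spatial line or plane through the ${\bf x}_i$, the $\tau_i$
are the values of a non-constant affine function. A real rotation and a
translation, whose effects are known from (H1) and (H2), therefore bring the
points to the {\it standard position}
\begin{equation}
x_i^3=0,\qquad \tau_i=\tau_0+x_i^1\tan\theta,\qquad 0<\theta<\pi/2 .
\end{equation}
Define
\begin{equation}
b_i=(x_i^1/\cos\theta,\ x_i^2),\qquad \tanh\chi=\sin\theta .
\end{equation}
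Then $|b_i-b_j|=|X_i-X_j|$: the $b_i$ are the Euclidean segment or triangle, laid
flat in the transverse plane. Also $\tau_i=\tau_0+b_i^1\sin\theta$, which shows
that $e_1$ is admissible.

In Sect.3.1 take $A_2=0$, $w=-i\sin\theta$ and $s=-\chi$, so that $\hat e=e_2$ and
$\hat g=e_3$. Condition (3.6) holds because $1+\sin^2\theta<2$. Since
$\cosh\chi=1/\cos\theta$, the right side of (3.4) reduces to $\cos\theta\,e_1$.
Hence
\[
R_sx_i(w)=\big(-i(\tau_i-\tau_0);\ {\bf x}_i\big),
\]
which is the given Euclidean configuration, translated in time. The order $\pi$
is that of decreasing $\tau_i$. Eq.(3.7) thus reads
$F(w)=e^{\chi J_2}e^{M\tau_0}\Phi_E(X)$. Evaluating $F$ from (3.10) and (4.1), we
arrive at the central formula
\begin{equation}
\boxed{\ \Phi_E(X)=e^{-\chi J_2}\int[d\alpha]\ \psi(\alpha;b)\,
\exp\Big(-M\sum_i\alpha_i\tau_i\Big)\ }
\end{equation}
Only real transverse arguments of $\psi$ occur, and the integral runs over a
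compact set. Spin enters through a single finite matrix. In the spinless case
$|\Phi_E|\le e^{-M\min\tau_i}\int[d\alpha]\,|\psi|$ whenever $\psi$ is integrable,
so this step does not amplify errors in $\psi$.

\subsection{Return To Minkowski Space And To 3D}

The generic Euclidean points in $T_\pi$ form an open subset of a real form of
${\mathbb C}^{4N}$, namely the subspace with imaginary times and real positions. A
function holomorphic in the connected set $T_\pi$ is determined by its values
there. So (4.4) determines every $W_\pi$, at time-like separations too. It thereby
determines the time-ordered amplitude, up to the usual contact terms.

For the opposite direction, fix $b$ and an admissible $e_1$, and tilt the rigid
segment or triangle into Euclidean time. That is, put $\sigma=\sin\theta$,
$\tau_i=\sigma b_i^1$ and ${\bf x}_i=(b_i^1\sqrt{1-\sigma^2},\,b_i^2,\,0)$. By
(4.4),
\begin{equation}
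\int[d\alpha]\,\psi(\alpha;b)\Big(\sum_i\alpha_ib_i^1\Big)^n
=\lim_{\sigma\to0^+}\Big(-\frac1M\frac{d}{d\sigma}\Big)^n
\big[e^{\chi J_2}\Phi_E\big].
\end{equation}
As $e_1$ varies, these powers span all polynomials in the $\alpha_i$ on
$\sum\alpha_i=1$. A compactly supported distribution is fixed by its moments, so
(4.5) determines $\psi$. We have proved:

\medskip\noindent
{\bf Result A.} {\it Let $N=2$ or $3$, let the spins be arbitrary, and assume
(H1)--(H3). Then the LF wave function $\psi$ exists and is supported in
$\alpha_i\ge0$. The Euclidean BS amplitude is given at every generic
configuration by (4.2)--(4.4), and (4.5) inverts this relation. In particular,
$\psi$ on a single null plane determines the whole 4D amplitude.}

\subsection{The Angular Condition}

A half-turn about $e_1$ preserves the standard position and sends $b_i$ to
$\bar b_i=(b_i^1,-b_i^2)$. Let $\Psi(b)$ denote the integral in (4.4). Then (H2),
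together with $e^{-i\pi J_1}J_2=-J_2e^{-i\pi J_1}$, gives
\begin{equation}
\Psi(\bar b)=e^{2\chi J_2}\,e^{-i\pi J_1}\,\Psi(b).
\end{equation}
This is a finite form of the LF angular condition [13], and it involves $\psi$
alone. If the fields and the hadron are spinless, $\psi$ is also invariant under
transverse rotations. Eq.(4.6) and the moment argument of Sect.4.3 then give
$\psi(\alpha;\bar b)=\psi(\alpha;b)$. In that case $\psi$ depends on $b$ only
through $r_{ij}=|b_i-b_j|^2$, and (4.4) becomes
\begin{equation}
\Phi_E={\cal R}\psi,\qquad
({\cal R}\psi)(X)\equiv\int[d\alpha]\ \psi\big(\alpha;\,r_{ij}=|X_i-X_j|^2\big)\,
e^{-M\sum\alpha_i\tau_i}.
\end{equation}

\section{The $qqq$ Amplitude In Momentum Space: Spinless Quarks}

Set $X_3=0$ and $b_3=0$, and let $G$ be the common $2\times2$ Gram matrix of
$(X_1,X_2)$ and $(b_1,b_2)$. In Euclidean notation $P=({\bf 0},iM)$. Take
$p_i=\eta_iP+q_i$, with real $\eta_i$ summing to $1$ and real $q_i$ summing to $0$,
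and let ${\bf q}_1,{\bf q}_2$ be linearly independent. We want
\begin{equation}
\widetilde\Phi(p)=\int d^4X_1d^4X_2\ e^{-i(p_1\cdot X_1+p_2\cdot X_2)}\,\Phi_E(X).
\end{equation}
In this Section we assume that $\psi$ is a function and that, for some
$\varepsilon>0$,
\begin{equation}
\int[d\alpha]\,d^2b_1d^2b_2\ |\psi|\,
\exp\Big(M\Big|\sum_i(\alpha_i-\eta_i)b_i\Big|+\varepsilon(|b_1|+|b_2|)\Big)<\infty .
\end{equation}

\subsection{Raising The Dimension From Two To Four}

For two vectors $z_1,z_2\in{\mathbb R}^d$ with Gram matrix $G$, the measure
$d^dz_1d^dz_2$ equals $c_d(\det G)^{(d-3)/2}dG$ times the normalized average over
$O(d)$, where $c_d$ is a constant. The average of
$e^{-i(k_1\cdot z_1+k_2\cdot z_2)}$ is the matrix Bessel function
${\cal B}_d(S,G)={}_0F_1(d/2;-SG/4)$ of Herz [14], with $S_{ij}=k_i\cdot k_j$. It is
entire in $S$, and is $O(e^{C\sqrt{\tr G}})$ for bounded $S$. The transverse Fourier
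transform of $\psi$ is thus
\begin{equation}
\widetilde\psi(\alpha;S)=c_2\int dG\,(\det G)^{-1/2}\,{\cal B}_2(S,G)\,\psi(\alpha;G),
\end{equation}
and this integral also defines it at complex $S$. Now insert (4.7) in (5.1). The
integral converges absolutely by (5.2), since the 4D measure differs from the 2D
one only by a factor proportional to $\det G$. Therefore
\begin{equation}
\widetilde\Phi(p)=c_4\int[d\alpha]\,dG\,(\det G)^{1/2}\,{\cal B}_4(S,G)\,\psi(\alpha;G),
\qquad k_i=p_i-\alpha_iP .
\end{equation}

The two kernels are related by Cayley's operator
\begin{equation}
{\cal C}=\frac{\partial^2}{\partial S_{11}\partial S_{22}}
-\frac14\frac{\partial^2}{\partial S_{12}^2},
\end{equation}
in analogy with the dimensional shifts of Feynman integrals [15]. To see this,
note that for a positive matrix $\Lambda$ the Gaussian integral gives
\[
c_d\int dG\,(\det G)^{(d-3)/2}\,{\cal B}_d\,e^{-\tr\Lambda G}
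=\pi^d(\det\Lambda)^{-d/2}\,e^{-\tr(\Lambda^{-1}S)/4}.
\]
On the right side ${\cal C}$ acts as multiplication by $1/(16\det\Lambda)$, so
$16\pi^2{\cal C}$ turns $d=2$ into $d=4$. By the uniqueness of the Laplace transform
in $G$,
\begin{equation}
c_4(\det G)^{1/2}\,{\cal B}_4=16\pi^2\,c_2(\det G)^{-1/2}\,{\cal C}{\cal B}_2 .
\end{equation}

\subsection{Convergence At Complex Momenta}

We must still take ${\cal C}$ outside the $G$-integral. Averaging separately over
rotations and reflections of the plane gives
\[
{\cal B}_2=\tfrac12\big[{\cal J}_0(\lambda_1+\lambda_2)+{\cal J}_0(\lambda_1-\lambda_2)\big],
\]
where ${\cal J}_0$ is the ordinary Bessel function and $\lambda_1^2,\lambda_2^2$ are
the eigenvalues of $SG$. Hence
$|{\cal B}_2|\le\exp(|\im\lambda_1|+|\im\lambda_2|)$.

Let $k$ be the complex $4\times2$ matrix with columns $k_1,k_2$, and put
$Q=kG^{1/2}$. The matrix
$H=\left(\begin{smallmatrix}0&Q\\Q^T&0\end{smallmatrix}\right)$ has eigenvalues
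$\pm\lambda_1,\pm\lambda_2,0,0$. The Hermitian matrix $(H-H^\dagger)/2i$ has
eigenvalues $\pm\nu_1,\pm\nu_2,0,0$, where $\nu_1,\nu_2$ are the singular values of
$\im Q$. By Ky Fan's theorem ([16], Ch.III), the imaginary parts of the first set
are majorized by the second set. So
\begin{equation}
|{\cal B}_2(S,G)|\le e^{\nu_1+\nu_2}.
\end{equation}

At $k_i=p_i-\alpha_iP$ the matrix $\im Q$ has rank at most one, and
$\nu_1+\nu_2=M|\sum(\alpha_i-\eta_i)b_i|$. A sufficiently small change of $k$ adds
at most $\varepsilon(|b_1|+|b_2|)$ to this sum. Since $k$ has rank two, the map
$k\mapsto S$ is a submersion. These nearby $k$ therefore cover a complex
neighbourhood of $S$, whose radius can be taken uniform over the compact simplex.

By (5.2) and (5.7), the integral (5.3) is holomorphic in that neighbourhood for
almost every $\alpha$, with a bound integrable in $\alpha$. Cauchy's estimates
justify the interchange, and (5.4) and (5.6) give:

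\medskip\noindent
{\bf Result B.} {\it For three spinless fields and a spinless hadron, under
(H1)--(H3) and (5.2),}
\begin{equation}
\boxed{\ \widetilde\Phi(p)=16\pi^2\int[d\alpha]\ ({\cal C}\widetilde\psi)(\alpha;S)
\Big|_{S_{ij}=(p_i-\alpha_iP)\cdot(p_j-\alpha_jP)}\ }
\end{equation}

\medskip
With $\Delta_i=p_i^2+m_i^2$, the baryon-$qqq$ vertex function is
$\Delta_1\Delta_2\Delta_3\widetilde\Phi$. It involves no spectator ansatz and no
$\delta$-function under a radical. The two-body analogue of (5.8) has
$-4\pi\,\partial/\partial S$ in place of $16\pi^2{\cal C}$, and is, up to
conventions, eq.(III.27) of [6].

\subsection{A Check: The Point Vertex}

A constant vertex has the familiar LF wave function
\[
\widetilde\psi=\frac1{16\pi^2\,\alpha_1\alpha_2\alpha_3\,(M_0^2-M^2)},\qquad
M_0^2=\sum_i\frac{k_i^2+m_i^2}{\alpha_i},\qquad k_3=-k_1-k_2 .
\]
Here $M_0^2=\tr(ZS)+\sum m_i^2/\alpha_i$, for a matrix $Z$ with
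$\det Z=1/(\alpha_1\alpha_2\alpha_3)$. So ${\cal C}$ converts $(M_0^2-M^2)^{-1}$ into
$2\det Z\,(M_0^2-M^2)^{-3}$. The substitution in (5.8) turns $M_0^2-M^2$ into
$\sum\Delta_i/\alpha_i$. For $|\eta_i|M<m_i$ we get
\[
\widetilde\Phi=\int\frac{2\,[d\alpha]}
{(\alpha_1\alpha_2\alpha_3)^2\,(\sum_i\Delta_i/\alpha_i)^3}
=\frac1{\Delta_1\Delta_2\Delta_3},
\]
as required. The last step is Feynman's formula, with parameters proportional to
$1/\alpha_i$.

\section{Exact 3D Reduction Of The $qqq$ Ladder BSE}

We continue with spinless quarks, but drop (5.2). Consider the wave functions
$\psi(\alpha;r)$ which are distributions supported in the simplex, and which depend
smoothly on the non-degenerate triangle $r=(r_{12},r_{13},r_{23})$.

Those of Result A belong to this class. Indeed the derivatives of the $W_\pi$ again
satisfy (H1)--(H3), with a larger $D$. By (3.9), all $b$-derivatives of $L$ are then
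polynomially bounded in $u$, locally uniformly in $b$, which makes $\psi$ smooth in
$b$. On the whole class ${\cal R}$ is injective, by the moment argument of Sect.4.3.

\subsection{Inverse Propagators As 3D Operators}

In position space $\Delta_i=m_i^2-\nabla_{X_i}^2$. Write
$\partial_{ij}=\partial/\partial r_{ij}$ and
$\partial_{[ij]}=\partial/\partial\alpha_i-\partial/\partial\alpha_j$. The latter is
tangent to the plane $\sum\alpha_i=1$. With ${\cal E}=e^{-M\sum\alpha_k\tau_k}$,
\begin{equation}
\nabla^2_{X_i}({\cal E}\psi)={\cal E}\Big[M^2\alpha_i^2\psi
-4M\alpha_i\sum_{j\ne i}(\tau_i-\tau_j)\,\partial_{ij}\psi+\nabla_{X_i}^2\psi\Big].
\end{equation}
On functions of $r$, the Laplacian in $d$ dimensions is $2d\sum_{j\ne i}\partial_{ij}$
plus second-order terms that do not depend on $d$. Therefore
\[
\nabla_{X_i}^2\psi=\nabla_{b_i}^2\psi+4\sum_{j\ne i}\partial_{ij}\psi .
\]
Next, $M(\tau_i-\tau_j){\cal E}=-\partial_{[ij]}{\cal E}$. After integration by parts
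in $\alpha$, the middle term in the bracket of (6.1) becomes
\[
-4\sum_{j\ne i}\partial_{[ij]}(\alpha_i\,\partial_{ij}\psi)
=-4\sum_{j\ne i}\partial_{ij}\psi-4\alpha_i\sum_{j\ne i}\partial_{[ij]}\partial_{ij}\psi .
\]
The terms $\pm4\sum\partial_{ij}\psi$ cancel, and we are left with
\begin{equation}
\Delta_i\,{\cal R}={\cal R}\,{\cal D}_i,\qquad
{\cal D}_i=m_i^2-\nabla_{b_i}^2-M^2\alpha_i^2
+4\alpha_i\sum_{j\ne i}\partial_{[ij]}\,\partial_{ij}.
\end{equation}
Each off-shell inverse propagator is thus a differential operator {\it within} the
null plane. Since $\partial_{[ij]}$ is antisymmetric, inside the simplex we have
\[
\sum_i\frac{{\cal D}_i}{\alpha_i}=\sum_i\frac{m_i^2-\nabla_{b_i}^2}{\alpha_i}-M^2 ,
\]
which is the usual LF denominator $M_0^2-M^2$.

The $\alpha$-derivatives act in the sense of distributions, and the end-points
matter. As a check, the two-body point vertex has
$\psi=K_0(\kappa\sqrt r)/8\pi^2$ on $0\le\alpha\le1$, where $\alpha=\alpha_1$ and
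$\kappa^2=(1-\alpha)m_1^2+\alpha m_2^2-\alpha(1-\alpha)M^2$. Bessel's equation makes
${\cal D}_1\psi$ vanish in the interior. The jump at $\alpha=1$ leaves
$\delta(\alpha-1)\,m_2K_1(m_2\sqrt r)/(4\pi^2\sqrt r)$, which is the propagator of
the second quark, as it should be.

\subsection{The 3D Equation}

Let $V_{ij}(r_{ij})$ be the Euclidean one-boson-exchange kernels, with their full
retardation, and let $V_0(r)$ be any local three-body kernel. The ladder BSE reads
\begin{equation}
\Delta_1\Delta_2\Delta_3\,\Phi_E
=\big(V_{12}\Delta_3+V_{23}\Delta_1+V_{13}\Delta_2+V_0\big)\Phi_E .
\end{equation}
The map ${\cal R}$ commutes with multiplication by functions of $r$, satisfies
(6.2), and is injective. This proves:

\medskip\noindent
{\bf Result C.} {\it For $\psi$ in the above class, $\Phi_E={\cal R}\psi$ satisfies
(6.3) at generic configurations if and only if, on non-degenerate triangles,}
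\begin{equation}
\boxed{\ {\cal D}_1{\cal D}_2{\cal D}_3\,\psi
=\big(V_{12}{\cal D}_3+V_{23}{\cal D}_1+V_{13}{\cal D}_2+V_0\big)\psi\ }
\end{equation}

\medskip
Eq.(6.4) takes the place of eq.(6.2.14) of [2], but assumes no instantaneity.
Unlike the quasipotential equations [3,4], it contains no series. The conditions at
degenerate triangles and at infinity are to be carried over from the 4D problem
through ${\cal R}$.

\section{Limits Of The Interlinkage: $N\ge4$ And CIA}

The counterexamples use independent neutral free scalar fields: $h$ of mass $M$,
normalized by $\langle0|h(x)|P\rangle=e^{iP\cdot x}$, and $a_i,a_i',c_j$ of mass
$m>0$. At space-like $z$ the latter have the two-point function $g(z^2)$, with $g>0$
and $g'<0$. Wick polynomials in these fields and their derivatives satisfy the
Wightman axioms [17], and hence (H1)--(H3).

\subsection{Four Or More Constituents}

For $N\ge4$, an integer $k\ge1$ and a real parameter $\lambda$, take
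\begin{align}
\varphi_i&=\ :\!(a_ia_i')^k\!:\quad(i=1,2,3),\qquad
\varphi_j=c_j\quad(5\le j\le N),\nonumber\\
\varphi_4&=h\prod_{j\ge5}c_j\ :\!\Big[\prod_{i=1}^3(a_ia_i')^k
+\lambda\Big(\det_{3\times3}\,\partial_\mu a_i\,\partial^\mu a_j'\Big)^k\Big]\!:\ .
\end{align}
Put $z_i=x_i-x_4$. The bracket is homogeneous of degree $k$ in each $a_i$ and each
$a_i'$. Wick's theorem therefore gives, on $\Omega$,
\begin{equation}
W=(k!)^6\,e^{iP\cdot x_4}\prod_{j\ge5}g(z_j^2)
\Big[\prod_{i=1}^3g(z_i^2)^{2k}
+\lambda\prod_{i=1}^3\big(2g'(z_i^2)\big)^{2k}
\Big(\det_{3\times3}\,z_i\cdot z_j\Big)^k\Big].
\end{equation}
On a null plane $z_i\cdot z_j=(b_i-b_4)\cdot(b_j-b_4)$. This is the Gram matrix of
three vectors in two dimensions, so its determinant vanishes. The $\lambda$-term
then vanishes on {\it every} null plane, together with all its derivatives of order
less than $k$. It does not vanish when $x_1,\dots,x_4$ form an equal-time
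tetrahedron. Thus the null-plane data are non-zero and independent of $\lambda$,
while the BS amplitude depends on $\lambda$.

\subsection{Covariant Instantaneity}

For $N\ge2$, take
\[
\varphi_1=ha_1+a_1',\qquad \varphi_2=(a_1-ha_1')\prod_{j\ge3}c_j,\qquad
\varphi_j=c_j\quad(j\ge3).
\]
On $\Omega$,
\begin{equation}
W=\big(e^{iP\cdot x_1}-e^{iP\cdot x_2}\big)\,g\big((x_1-x_2)^2\big)
\prod_{j\ge3}g\big((x_j-x_2)^2\big).
\end{equation}
This amplitude is not zero, but it vanishes whenever $P\cdot(x_1-x_2)=0$. Its CIA
wave function is therefore the same as that of the zero amplitude. Together with
(7.2), this gives:

\medskip\noindent
{\bf Result D.} {\it In Wightman theories with a mass gap, the BS amplitude of
$N\ge4$ fields is not determined by the null-plane data (2.4), even if all null
planes and any fixed finite number of derivatives are supplied. For every $N\ge2$,
it is not determined by its equal-time values in the hadron rest frame.}

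\medskip
The two-body CIA formula of [2] is not contradicted, since it uses the assumed
support of the kernel. Result D shows that some input of that kind is unavoidable
under CIA, whereas by Result A none is needed on the light front for $N\le3$.

\section{Retrospect And Conclusions}

The two-way link that [2] obtained for $q\bar q$ from MYTP, and for $qqq$ from a
further ansatz, holds on the light front without either assumption. It follows from
the spectral condition, rotational covariance and microcausality. Mesons and
baryons of any spin are covered by the single formula (4.4). For three spinless
constituents it leads to the amplitude (5.8) and the 3D equation (6.4). Results A
and D together settle when a kernel-independent link exists: on the null plane
exactly for $N\le3$, and at equal times for no $N\ge2$. Four-field and five-field
amplitudes, such as those of tetraquarks and pentaquarks, need further input.

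The limitations are as follows. Result A uses all spin components on the null
plane, and not just the good ones of the Fock expansion. It is explicit in
Euclidean space, and reaches time-like separations by analytic continuation. It
applies to QCD to the extent that (H1)--(H3) hold for quark fields in a local
covariant gauge, which we have not proved; operators with Wilson lines are not
covered. Result B needs the decay condition (5.2). Result C is an equivalence on
the range of ${\cal R}$. We have not shown that every solution of a truncated BSE
lies in that range, nor have we solved (6.4).

\section*{References}

\begin{enumerate}
\item[{[1]}] (a) E.E.~Salpeter and H.A.~Bethe, Phys. Rev. {\bf 84} (1951) 1232;
(b) E.E.~Salpeter, Phys. Rev. {\bf 87} (1952) 328.

\item[{[2]}] A.N.~Mitra, {\it 3D-4D Interlinkage Of B-S Amplitudes: Unified View Of
$Q\bar Q$ And $QQQ$ Dynamics}, arXiv preprint (December 1999); see also
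hep-th/9611129.

\item[{[3]}] (a) J.H.O.~Sales, T.~Frederico, B.V.~Carlson and P.U.~Sauer, Phys. Rev.
C {\bf 61} (2000) 044003; (b) W.~de~Paula and T.~Frederico, {\it Minkowski Space
Dynamics and Light-Front Projection}, arXiv:2601.11760.

\item[{[4]}] J.~Bijtebier, hep-th/9907122 and hep-th/0004060; D.~Merten et al.,
{\it Electroweak form factors of non-strange baryons}, hep-ph/0204024, Appendix A.

\item[{[5]}] (a) N.~Nakanishi, Phys. Rev. {\bf 130} (1963) 1230; (b) J.~Carbonell,
T.~Frederico and V.A.~Karmanov, arXiv:1701.02479 and arXiv:1704.04160.

\item[{[6]}] A.V.~Radyushkin, {\it Virtuality and Transverse Momentum Dependence of
Pion Distribution Amplitude}, arXiv:1510.02517.

\item[{[7]}] R.~Jost and H.~Lehmann, Nuovo Cim. {\bf 5} (1957) 1598; F.J.~Dyson,
Phys. Rev. {\bf 110} (1958) 1460; S.~Deser, W.~Gilbert and E.C.G.~Sudarshan, Phys.
Rev. {\bf 115} (1959) 731.

\item[{[8]}] G.~Eichmann, E.~Ferreira and A.~Stadler, arXiv:2112.04858; S.~Rodini,
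A.~Schiavi and B.~Pasquini, arXiv:2603.08405.

\item[{[9]}] R.F.~Streater and A.S.~Wightman, {\it PCT, Spin and Statistics, and All
That} (Benjamin, 1964), Chs.2 and 3.

\item[{[10]}] V.S.~Vladimirov, {\it Methods of the Theory of Generalized Functions}
(Taylor and Francis, 2002).

\item[{[11]}] J.J.~Bisognano and E.H.~Wichmann, J. Math. Phys. {\bf 16} (1975) 985.

\item[{[12]}] L.~H\"ormander, {\it The Analysis of Linear Partial Differential
Operators I} (Springer, 1983).

\item[{[13]}] H.~Leutwyler and J.~Stern, Ann. Phys. {\bf 112} (1978) 94;
J.~Carbonell, B.~Desplanques, V.A.~Karmanov and J.-F.~Mathiot, Phys. Rep. {\bf 300}
(1998) 215.

\item[{[14]}] C.S.~Herz, Ann. Math. {\bf 61} (1955) 474.

\item[{[15]}] O.V.~Tarasov, Phys. Rev. D {\bf 54} (1996) 6479.

\item[{[16]}] R.~Bhatia, {\it Matrix Analysis} (Springer, 1997).

\item[{[17]}] A.S.~Wightman and L.~G{\aa}rding, Ark. Fys. {\bf 28} (1964) 129.
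\end{enumerate}

\end{document}
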